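\documentclass[12pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcc}{\mathcal{M}}
\newcommand{\Cech}{\check{\mathcal C}}
\DeclareMathOperator{\relint}{int}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\title[Local cohomology of seminormal toric face rings]{An elementary proof of the vanishing theorem for seminormal toric face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Nguyen's vanishing theorem for the graded local cohomology of seminormal toric face rings. We filter the ring by the interiors of its cones, and compute the \v{C}ech cohomology of each quotient by moving the degree across one facet hyperplane at a time. The proof uses no canonical modules, duality, cell complexes or previously known case of the theorem. The same computation yields the Hochster-type formula for these rings and the Cohen-Macaulayness of normal affine monoid rings.
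\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Homological questions about rings spanned by monomials often become questions of convex geometry when they are asked one degree at a time. The local cohomology of Stanley-Reisner rings and that of normal affine monoid rings are the standard examples. Toric face rings, which go back to Stanley \cite{Sta2}, allow one to treat the two examples together.

Throughout, $k$ is a field, $\Sigma$ is a rational pointed fan in $\R^d$, and $\Mcc=(M_C)_{C\in\Sigma}$ is a monoidal complex on $\Sigma$. We write $R=k[\Mcc]$ for its toric face ring, $\mm$ for the $\Z^d$-graded maximal ideal of $R$, and $\overline{M_C}$ for the normalization of $M_C$.

M. Hochster and J. Roberts \cite[Remark 5.34]{HR} noticed that seminormality of an affine monoid forces some graded parts of local cohomology to vanish. W. Bruns, P. Li and T. R\"omer \cite[Theorem 4.3]{BLR} found the precise statement. They identify the ideal of interior monomials with the canonical module of the normalization by the theorem of Danilov and Stanley. They then compute its local cohomology by local duality, and treat the boundary of the cone by a Mayer-Vietoris induction. B. Ichim and T. R\"omer \cite[Proposition 4.4]{IR} dealt with fans for which $M_C=C\cap\Z^d$.

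D. H. Nguyen proved the common generalization of these results. He reduced it to the theorem of Bruns, Li and R\"omer by a second Mayer-Vietoris argument, with three nested inductions.

\begin{thm*}[\cite{Ng}, Theorem 4.3]
Suppose that $\Mcc$ is seminormal, and let $a\in\Z^d$. If $H^i_\mm(R)_a\ne0$, then $\Sigma$ has a cone $C$ with $\dim C\le i$ and $-a\in\overline{M_C}$. Consequently, all local cohomology of $R$ vanishes in the degrees outside $\bigcup_{C\in\Sigma}(-\overline{M_C})$.
\end{thm*}

Later, K. Yanagawa \cite{Yan2} determined the dualizing complex of a seminormal toric face ring, also in the absence of a $\Z^d$-grading. His argument builds on \cite{BLR} for a single cone and on \cite{OY} in general. L. Katth\"an \cite{Kat} reproved the cohomological characterization of seminormal monoids, starting from the Ishida complex and the known local cohomology of the normalization.

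In this note we prove the theorem directly from the ordinary \v{C}ech complex. There are two steps. A filtration of $R$, with one quotient for each cone, replaces both Mayer-Vietoris arguments. A short exact sequence comparing a cone with one of its facets replaces the Danilov-Stanley theorem and local duality. Apart from the \v{C}ech complex, we use only long exact sequences and the description of a cone by its facet inequalities.

Both steps have precedents. The ideal of interior monomials is the starting point of \cite{BLR}, and filtrations by canonical modules of faces are familiar from Yanagawa's squarefree modules \cite{Yan1}. Reading the graded parts of the \v{C}ech complex as simplicial cochains is a method of Hochster and Stanley; see \cite{Sta1}. Our Lemma \ref{cone} is a form of the classical fact that the part of a polytope visible from an exterior point is acyclic; compare \cite[Section 6.3]{BH}. Its proof crosses the facets in the order of a line shelling of Bruggesser and Mani \cite{BM}, and shellability already appears in Hochster's paper \cite{Hoc}. An induction across a wall, with a cokernel that lives on a facet, is also used by Faber, Muller and Smith \cite{FMS} in their Acyclicity Lemma for conic modules. Our contribution is to run such an induction on the \v{C}ech complex itself and combine it with the filtration, so that none of these results has to be quoted.

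Section \ref{background} fixes notation and proves the one property of seminormal monoids that we need. Section \ref{lc} contains the proof of the theorem. Section \ref{applications}, on which that proof does not depend, recovers Nguyen's Hochster-type formula and Hochster's theorem on normal monoids.

\section{Preliminaries}
\label{background}

All cones are rational, polyhedral and pointed. We denote the linear span of a cone $C$ by $\R C$ and its relative interior by $\relint C$; in particular $\relint\{0\}=\{0\}$. The following facts of convex geometry can be found in \cite[Chapter 1]{BG}.

A nonzero cone $C$ has at least one facet. Each facet $F$ is cut out by a linear form $\sigma_F$ on $\R C$ which is nonnegative on $C$ and unique up to a positive factor. For $x\in\R C$ we have
\begin{equation}
\label{facets}
\begin{aligned}
x\in C&\iff \sigma_G(x)\ge0\ \text{ for all facets }G,\\
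x\in\relint C&\iff \sigma_G(x)>0\ \text{ for all facets }G,\\
x\in\relint F&\iff \sigma_F(x)=0\ \text{ and }\ \sigma_G(x)>0\ \text{ for all facets }G\ne F.
\end{aligned}
\end{equation}
If a face of $C$ contains the sum of two elements of $C$, then it contains both of them.

A {\em fan} $\Sigma$ is a finite set of cones, closed under taking faces, in which any two cones meet in a common face. The sets $\relint C$, $C\in\Sigma$, partition the union of the cones. A cone of $\Sigma$ that meets $\relint C$ has $C$ as a face.

A {\em monoidal complex} $\Mcc$ on $\Sigma$ assigns to each $C\in\Sigma$ a finitely generated monoid $M_C\subseteq\Z^d$ with $\R_+M_C=C$, in such a way that $M_D=M_C\cap D$ for every face $D$ of $C$. The set $|\Mcc|=\bigcup_C M_C$ then satisfies $|\Mcc|\cap C=M_C$. The {\em toric face ring} $R=k[\Mcc]$ has the $k$-basis $X^b$, $b\in|\Mcc|$. The product $X^bX^{b'}$ is $X^{b+b'}$ if $b$ and $b'$ lie in a common cone of $\Sigma$, and is $0$ otherwise.

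We fix a finite, totally ordered set $V\subseteq|\Mcc|\setminus\{0\}$ such that $V_C=V\cap C$ generates $M_C$ for each $C\in\Sigma$. The monomials $X^v$, $v\in V$, generate the algebra $R$ and the ideal $\mm$. For $S\subseteq V$ put
\[
v_S=\sum_{v\in S}v,\qquad X_S=\prod_{v\in S}X^v .
\]
The {\em \v{C}ech complex} of a $\Z^d$-graded $R$-module $N$ has the terms
\[
\Cech^i(N)=\bigoplus_{S\subseteq V,\ |S|=i}N_{X_S}.
\]
Its differential consists of the localization maps $N_{X_S}\to N_{X_{S\cup\{v\}}}$, $v\notin S$, with the signs $\varepsilon(S,v)=(-1)^{|\{u\in S\,:\,u<v\}|}$. Its $i$-th cohomology is the graded module $H^i_\mm(N)$; see \cite[Section 13.1]{MS}.

The {\em normalization} of an affine monoid $M$ is $\overline M=\Z M\cap\R_+M$. The monoid is {\em seminormal} if it contains every $x\in\Z M$ with $2x,3x\in M$, and $\Mcc$ is {\em seminormal} if every $M_C$ is. Seminormality enters only through the next lemma, which is part of a theorem of Reid and Roberts \cite[Theorem 4.3]{RR}. We include the usual argument; compare \cite[Section 2]{Amb}.

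\begin{lem}
\label{interior}
If $M_C$ is seminormal, then $M_C\cap\relint C=\Z M_C\cap\relint C$.
\end{lem}

\begin{proof}
Let $x\in\Z M_C\cap\relint C$, and choose $w\in M_C$ with $w+x\in M_C$. Since $x$ is an interior point, $nx-w\in C$ for some integer $n\ge1$. Hence $y=m(nx-w)\in M_C$ for some integer $m\ge1$. Now $M_C$ contains the consecutive multiples
\[
mnx=y+mw,\qquad (mn+1)x=y+(m-1)w+(w+x),
\]
and therefore all large multiples of $x$. If $x\notin M_C$, let $q$ be the largest integer with $qx\notin M_C$. Then $2qx,3qx\in M_C$, contrary to seminormality.
\end{proof}

\section{Local cohomology of seminormal toric face rings}
\label{lc}

We prove the vanishing theorem in the following form, which contains the statement in the introduction. The sharper form can also be read off from \cite[Theorem 4.5]{Ng}, whose proof relies on the vanishing theorem.

\begin{thm}
\label{vanishing}
Let $\Mcc$ be a seminormal monoidal complex on a rational pointed fan $\Sigma$ in $\R^d$, and let $R=k[\Mcc]$. For all $i\ge0$ and $a\in\Z^d$,
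\[
\dim_k H^i_\mm(R)_a\le\bigl|\{C\in\Sigma:\ \dim C=i,\ -a\in\overline{M_C}\}\bigr|.
\]
\end{thm}

We begin with a computation for a single cone. For $C\in\Sigma$, let $E(C)$ be the complex of $k$-vector spaces with one basis element $e_S$ in degree $|S|$ for each $S\subseteq V_C$, and with
\[
\partial e_S=\sum_{v\in V_C\setminus S}\varepsilon(S,v)\,e_{S\cup\{v\}}.
\]
It is the tensor product of $|V_C|$ copies of the complex $k\xrightarrow{\,1\,}k$, so it is exact when $C\ne\{0\}$.

\begin{defn}
For $a\in\R C$, let $K(C,a)\subseteq E(C)$ be spanned by the $e_S$ such that
\[
a+t\,v_S\in\relint C\quad\text{for all }t\gg0.
\]
This is a subcomplex, because $\relint C+C\subseteq\relint C$.
\end{defn}

The point $a$ need not be a lattice point here, which leaves us free to move it.

\begin{lem}
\label{cone}
For every $C\in\Sigma$ and $a\in\R C$,
\[
H^i(K(C,a))\cong
\begin{cases}
k&\text{if $i=\dim C$ and $-a\in C$};\\
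0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
We use induction on $\dim C$. For $C=\{0\}$ the complex is $k$ in degree $0$. Let $C\ne\{0\}$, and let $T(a)$ be the set of facets $G$ of $C$ with $\sigma_G(a)\le0$. The number $\sigma_G(v_S)$ is zero if $S\subseteq G$ and positive otherwise. So \eqref{facets} gives
\begin{equation}
\label{basis}
e_S\in K(C,a)\iff S\not\subseteq G\ \text{ for all }G\in T(a).
\end{equation}
Moreover, $-a\in C$ if and only if $T(a)$ consists of all facets. Thus the assertion depends only on $T(a)$, and we use a second induction on $|T(a)|$. If $T(a)$ is empty, then $-a\notin C$ and $K(C,a)=E(C)$ is exact.

Suppose that $T(a)$ is not empty. Fix $c\in\relint C$ and scale the forms so that $\sigma_G(c)=1$ for all $G$. Subtracting a small element of $\relint C$ from $a$ does not change $T(a)$, and the points so obtained fill a nonempty open subset of $\R C$. We may therefore assume that the numbers $\sigma_G(a)$ are pairwise distinct.

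Now move $a$ in the direction $c$ until it crosses a facet hyperplane. That is, take $F\in T(a)$ with $\sigma_F(a)$ largest, and put
\[
b=a-\sigma_F(a)\,c,\qquad b'=b+\delta c
\]
with $\delta>0$ small. Since $\sigma_G(b)=\sigma_G(a)-\sigma_F(a)$, we have
\[
b\in\R F,\qquad T(b)=T(a),\qquad T(b')=T(a)\setminus\{F\}.
\]
By \eqref{basis}, $K(C,a)$ is a subcomplex of $K(C,b')$. The quotient has as a basis the $e_S$ with $S\subseteq F$ and $S\not\subseteq G$ for all $G\in T(b)\setminus\{F\}$. By the last line of \eqref{facets}, these are exactly the $S\subseteq V_F$ with $b+tv_S\in\relint F$ for $t\gg0$. The differential of the quotient omits the terms with $v\notin F$, so it is that of $E(F)$. We obtain an exact sequence of complexes
\[
0\to K(C,a)\to K(C,b')\to K(F,b)\to0 .
\]

As $F\notin T(b')$, we have $-b'\notin C$, and the middle complex is exact by the second induction. Hence
\[
H^i(K(C,a))\cong H^{i-1}(K(F,b)).
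\]
Finally, $-b\in F$ is equivalent to $-b\in C$ because $b\in\R F$, and this is equivalent to $-a\in C$ because $T(b)=T(a)$. The induction hypothesis for $F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
List the cones of $\Sigma$ as $C_1,\ldots,C_r$ in order of non-increasing dimension. Let $J_l$ be the span of the monomials of $R$ with exponent in $\relint C_1\cup\dots\cup\relint C_l$, so that
\[
0=J_0\subseteq J_1\subseteq\dots\subseteq J_r=R .
\]
Fix $l$ and write $C=C_l$. Let $b\in M_C\cap\relint C$ and $v\in V$. If $v\in C$, then $X^vX^b=X^{b+v}$ with $b+v\in\relint C$. If $v\notin C$, then $X^vX^b\in J_{l-1}$. Indeed, if the product is nonzero, then $b$ and $v$ lie in a common cone, and $b+v\in\relint D$ for a face $D$ of that cone. This face contains $b$ and $v$, so $C$ is a proper face of $D$, and $D$ comes earlier in the list.

It follows that the $J_l$ are ideals. By Lemma \ref{interior}, the quotient $W_l=J_l/J_{l-1}$ has the basis
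\[
X^b,\qquad b\in\Z M_C\cap\relint C,
\]
on which $X^v$ acts as translation by $v$ if $v\in C$, and as zero otherwise. Thus $(W_l)_{X_S}=0$ unless $S\subseteq V_C$. For $S\subseteq V_C$, the localization is the subspace $\bigcup_{t\ge0}X^{-tv_S}W_l$ of $k[\Z M_C]$. It is spanned by the $X^a$ with $a\in\Z M_C$ and $a+tv_S\in\relint C$ for $t\gg0$. In other words,
\begin{equation}
\label{pieces}
\Cech(W_l)_a=
\begin{cases}
K(C,a)&\text{if }a\in\Z M_C;\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By Lemma \ref{cone}, $H^i_\mm(W_l)_a$ is $k$ if $\dim C=i$ and $-a\in\Z M_C\cap C=\overline{M_C}$, and is zero otherwise. The exact sequences $H^i_\mm(J_{l-1})\to H^i_\mm(J_l)\to H^i_\mm(W_l)$ give
\[
\dim_kH^i_\mm(R)_a\le\sum_{l=1}^r\dim_kH^i_\mm(W_l)_a,
\]
which is the required bound.
\end{proof}

\section{Hochster's formula and the Cohen-Macaulay property}
\label{applications}

The computation above also determines the nonzero graded parts. For $a\in\Z^d$, consider the subfan $\Sigma(-a)=\{C\in\Sigma:-a\notin\overline{M_C}\}$. For a subfan $\Sigma'$, let $\Gamma_{\Sigma'}$ be the intersection of the union of its cones with the unit sphere. We use augmented cochains, the zero cone being the cell of dimension $-1$. So the right-hand side below is the reduced cohomology of $\Gamma_\Sigma$ when $a=0$, and ordinary relative cohomology when $a\ne0$.

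\begin{cor}[Nguyen \cite{Ng}, Theorem 4.5]
\label{formula}
If $\Mcc$ is seminormal, then
\[
H^i_\mm(R)_a\cong\widetilde H^{i-1}(\Gamma_\Sigma,\Gamma_{\Sigma(-a)};k)
\]
for all $i\ge0$ and $a\in\Z^d$.
\end{cor}

\begin{proof}
Let $\Delta_{\Sigma'}$ be the simplicial complex of those subsets of $V$ that lie in a cone of $\Sigma'$. For $S\in\Delta_\Sigma$, let $C(S)$ be the smallest cone containing $S$; then $v_S\in\relint C(S)$. For $S\notin\Delta_\Sigma$ we have $X_S=0$.

Let $U$ be the augmented cochain complex of the pair $(\Delta_\Sigma,\Delta_{\Sigma(-a)})$, with $e_S$ placed in degree $|S|$. Its basis consists of the $e_S$ with $-a\in\overline{M_{C(S)}}$. For such $S$ and large integers $t$, Lemma \ref{interior} gives $a+tv_S\in M_{C(S)}$. Hence $e_S\mapsto X^{a+tv_S}/X_S^t$ defines a map of complexes $U\to\Cech(R)_a$.

The $e_S$ with $C(S)\in\{C_1,\ldots,C_l\}$ span a subcomplex $U_l$, which is mapped into $\Cech(J_l)_a$. Consider the induced map $U_l/U_{l-1}\to\Cech(W_l)_a$. If $-a\in\overline{M_{C_l}}$, it is an isomorphism: by \eqref{basis} and \eqref{pieces}, both sides have as a basis the $e_S$ with $S\subseteq V_{C_l}$ contained in no facet of $C_l$. Otherwise the source is zero and the target is exact. The five lemma now yields $H^i(U)\cong H^i_\mm(R)_a$.

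It remains to pass from $\Delta$ to $\Gamma$. Send a point of $\Delta_\Sigma$ with barycentric coordinates $(t_v)$ to the unit vector in the direction of $\sum t_vv$. This maps $\Delta_{\Sigma'}$ to $\Gamma_{\Sigma'}$ for every subfan $\Sigma'$. If $\Sigma'$ has at most one maximal cone, the two spaces are both contractible or both empty. Any other subfan is a union of two smaller ones. By the Mayer-Vietoris sequence and induction, the map is an isomorphism on cohomology for every $\Sigma'$, and hence also for the pair.
\end{proof}

Lemma \ref{cone} gives, in addition, the classical theorem that underlies the earlier proofs.

\begin{cor}[Hochster \cite{Hoc}]
If $M$ is a positive normal affine monoid, then $k[M]$ is Cohen-Macaulay.
\end{cor}

\begin{proof}
Take for $\Sigma$ the set of faces of $C=\R_+M$, and let $a\in\Z M$. By normality, $(k[M]_{X_S})_a\ne0$ if and only if $a+tv_S\in C$ for $t\gg0$. This means that $S$ lies in no facet $G$ with $\sigma_G(a)<0$. These facets form the set $T(a+\delta c)$, for $c\in\relint C$ and small $\delta>0$. So $\Cech(k[M])_a=K(C,a+\delta c)$ by \eqref{basis}, and Lemma \ref{cone} shows that $H^i_\mm(k[M])=0$ for $i\ne\dim C=\dim k[M]$.
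\end{proof}

\end{document}
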